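# Minimax localisation of change points in piecewise polynomials of unbounded degree and arbitrary smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a noisy sequence whose mean is a piecewise polynomial of degree $r$, in which the top $m$ derivatives may jump at each change point. Existing theory fixes $r$ and absorbs it into constants. Here $r$, $m$ and the number of change points may all grow with the sample size $n$.

If the noise level is $\sigma$ and every change point has signal strength at least $\rho$, we show that the minimax localisation error, relative to the spacing, is of order
$$\left(\frac{\sigma^2\log n}{\rho}\right)^{1/\min\{2r+1,\;4m-2\}}.$$
The upper and lower bounds agree up to universal constants, including the logarithm. Without smoothness constraints, we also find the exact minimax constant for one change point as $r$ grows. In that model the threshold for counting change points is $(1+\sqrt2)^{4r}\sigma^2\log n$, up to a factor polynomial in $r$. Detection needs only a strength of order $\sigma^2(\sqrt{r\log n}+\log n)$, so detection and localisation are exponentially far apart.

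## 1 Introduction

Suppose that we observe
$$y_i=f(i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
where $\varepsilon$ is sub-Gaussian noise. There are unknown integers $1=\eta_0<\eta_1<\dots<\eta_{K+1}=n+1$ such that $f$ is a polynomial of degree at most $r$ on each $[\eta_k,\eta_{k+1})$. We wish to know how accurately $K$ and the change points $\eta_1,\dots,\eta_K$ can be recovered, and how the answer depends on the degree and on the smoothness with which the pieces are joined.

For $r=0$ the problem is well understood (Frick et al., 2014; Wang et al., 2020; Verzelen et al., 2023). One lesson of that theory is that a change point can be localised as soon as it can be detected. The case $r=1$ is treated by Baranowski et al. (2019), Fearnhead et al. (2019) and Chen (2021). Yu, Chatterjee and Xu (2022) obtained nearly optimal localisation rates for every fixed degree. They also gave a lower bound for maximally smooth splines whose exponent does not involve the degree. Gavioli-Akilagun and Fryzlewicz (2025) constructed fast confidence intervals of nearly optimal width, again for fixed degree.

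These results leave open what the degree costs, and how much of that cost is refunded by smoothness. This paper answers both questions. Section 1.1 defines the estimator, Section 2 states the results, and Section 3 relates them to earlier work. All proofs are in the Appendices.

### 1.1 The problem setup and the estimator

Let $\mathcal P_r$ be the polynomials of degree at most $r$. For $m\in\{1,\dots,r+1\}$ and a finite set $T$, let
$$\mathcal S_m(T)=\mathcal P_r+\operatorname{span}\{(x-t)_+^l:\ t\in T,\ r-m<l\le r\},$$
where $(x-t)_+^0=\mathbf 1\{x\ge t\}$. We call $m$ the *multiplicity*. For $m\le r$ these functions have $r-m$ continuous derivatives, and $m=1$ gives ordinary splines. For $m=r+1$ the pieces are unconstrained.

For an interval $I=[s,e)$ with integer endpoints, write
$$H(v;I,T)=\min_{g\in\mathcal S_m(T)}\sum_{i\in I}\{v_i-g(i)\}^2,\qquad H(v;I)=H(v;I,\emptyset).$$
We identify a function with its vector of values. Note that $H(v;I,T)$ depends on $T$ only through $T\cap(s,e)$. Throughout,
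$$L_0=2(r+1)^2,\qquad \lambda=\sigma^2(2m+27\log n),\qquad \nu=\min\{2r+1,\,4m-2\}.$$
The letters $c$ and $C$ denote positive *universal* constants, which may change between occurrences. They never depend on $r$ or $m$.

**Definition 1.** A set $T\subset\{2,\dots,n\}$ is *admissible* if the points of $T\cup\{1,n+1\}$ are at least $L_0$ apart, and
$$H(y;[s,e),T)-H(y;[s,e),T\cup\{a\})\le\lambda\tag{2}$$
for all integers $1\le s<a<e\le n+1$ with $|T\cap(s,e)|\le4$.

**The estimator** $\{\widehat\eta_1<\dots<\widehat\eta_{\widehat K}\}$ is any admissible set of smallest cardinality, or the empty set if there is none. It uses as few change points as possible, subject to no further change point being locally significant. Minimising complexity under local tests is the principle of Davies and Kovac (2001) and Frick et al. (2014); see also Fryzlewicz (2024). The tests (2) have at most $m$ degrees of freedom, however large $r$ is.

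**Remark 1 (Computation).** Each constraint involves at most six consecutive points of $T\cup\{1,n+1\}$. The estimator is therefore a shortest path in a graph on 5-tuples, and can be computed in $O(n^C)$ arithmetic operations. When $m=r+1$ the constraints decouple over segments, and $O(n^3)$ evaluations of (2) suffice. We have not tried to optimise these costs.

### 1.2 Main contributions

First, we determine the minimax localisation rate for every degree and every multiplicity, with universal constants and an unrestricted number of change points (Theorems 1 and 2). The exponent $1/\nu$ has a phase transition. Smoothness does not improve the rate while $2m>r+1$. Once $2m\le r+1$, the degree disappears from both the rate and the constants.

Second, for unconstrained pieces we find the exact exponential growth of the threshold for estimating $K$ (Theorem 3), and the exact minimax localisation error for one change point (Theorem 4).

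Third, we show that the equivalence of detection and localisation breaks down. The gap is exponential in the degree. For piecewise analytic signals, whose definition involves no degree, it is polynomial in $n$ (Proposition 5).

The proofs rest on one reduction. After a Möbius change of variable and a Mellin transform, moving a change point becomes multiplication by $e^{\mathrm i d\omega}$. Confusing two locations then amounts to approximating this exponential by a ratio of polynomials of degree less than $m$.

## 2 Main results

### 2.1 Characterising the strength of a change point

**Definition 2.** For $k=1,\dots,K$, let
$$\Delta_k=\min\{\eta_k-\eta_{k-1},\,\eta_{k+1}-\eta_k\},\qquad \rho_k=H(f;[\eta_{k-1},\eta_{k+1})).$$
Let $J_{k,l}=|f^{(l)}(\eta_k+)-f^{(l)}(\eta_k-)|$ be the jump in the $l$th derivative.

The *signal strength* $\rho_k$ is the squared error incurred by fitting one polynomial across $\eta_k$. For $r=0$ it is the squared energy of Verzelen et al. (2023). For fixed $r$ it is equivalent to the strength $\max_l(J_{k,l}/l!)^2\Delta_k^{2l+1}$ of Yu et al. (2022). It does not depend on a choice of basis, which matters when $r$ grows.

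### 2.2 Change point localisation errors

**Assumption 1.** In (1), $f\in\mathcal S_m(\{\eta_1,\dots,\eta_K\})$ for some $K\ge0$, and $\eta_{k+1}-\eta_k\ge8(r+1)^4$ for $k=0,\dots,K$. The noise satisfies $\mathbb E\exp(v^\top\varepsilon)\le\exp(\sigma^2\|v\|^2/2)$ for all $v\in\mathbb R^n$.

The spacing condition serves to compare sums with integrals. The noise need not be independent.

**Theorem 1.** *There is a universal constant $C_0$ for which the following holds. Under Assumption 1, define*
$$\delta_k=\min\left\{C_0\Delta_k\left(\frac{\lambda}{\rho_k}\right)^{1/\nu},\ \ (r+1)^2\min_{0\le l\le r}\left(\frac{32\lambda}{J_{k,l}^2}\right)^{1/(2l+1)}\right\},\tag{3}$$
*with $1/0=\infty$. If $\delta_k<\Delta_k/3$ for every $k$, then with probability at least $1-1/n$,*
$$\widehat K=K\qquad\text{and}\qquad|\widehat\eta_k-\eta_k|\le\max\{L_0,\delta_k\}\quad\text{for all }k.$$
*On the same event, these conclusions hold for every admissible set with at most $K$ points.*

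**The signal strength condition.** Since $2m-1\le\nu\le4m$, it is enough that $\rho_k\ge C^m\sigma^2\log n$. This involves neither $K$ nor $r$. The knots of an ordinary spline can thus be counted at strength $C\sigma^2\log n$, whatever its degree.

**The two terms in (3).** The first holds for every shape of change. The second shows that a jump or kink of a given size costs only a factor polynomial in $r$. The exponential costs found below arise when adjacent pieces agree to high order.

**Cubic models.** For $r=3$ the exponents are as follows.

| Constraint at the change points | $C^2$ | $C^1$ | $C^0$ | none |
|---|---|---|---|---|
| Multiplicity $m$ | 1 | 2 | 3 | 4 |
| Exponent $1/\nu$ | $1/2$ | $1/6$ | $1/7$ | $1/7$ |

### 2.3 Global lower bounds

In the rest of Section 2 the errors are independent $N(0,\sigma^2)$. For an integer $\Delta\ge8(r+1)^4$, let $\mathcal F$ be the class of signals in Assumption 1, with any $K$, whose segments have length at least $\Delta$ and whose strengths are all at least $\rho$.

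The *minimax relative error* $\mathcal R$ is the infimum of those $u$ for which some estimator satisfies
$$\inf_{f\in\mathcal F}\mathbb P_f\big\{\widehat K=K\text{ and }|\widehat\eta_k-\eta_k|\le u\Delta_k\text{ for all }k\big\}\ge3/4.$$
Put $N=\lfloor n/\{8(r+1)^3\Delta\}\rfloor$.

**Theorem 2.**

*(a) Let $N\ge2$ and $x=(\sigma^2\log N/\rho)^{1/\nu}$. If $C/\Delta\le x\le1$, then $\mathcal R\ge cx$.*

*(b) Let $N\ge n^{1/10}$ and $C(r+1)^2/\Delta\le(\sigma^2\log n/\rho)^{1/\nu}\le c$. Then*
$$c\left(\frac{\sigma^2\log n}{\rho}\right)^{1/\nu}\le\mathcal R\le C\left(\frac{\sigma^2\log n}{\rho}\right)^{1/\nu}.$$

The exponent $1/10$ can be replaced by any fixed number in $(0,1)$. The lower restriction in (b) says that the error is at least of order $(r+1)^2$ observations.

### 2.4 Unconstrained pieces: sharp constants

We now take $m=r+1$, which is the model of Yu et al. (2022).

**Theorem 3.** *Let $m=r+1$.*

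*(a) If $\rho>128(r+1)^2(1+\sqrt2)^{4r+2}\lambda$, then the estimator of Section 1.1 satisfies $\mathbb P_f(\widehat K=K)\ge1-1/n$ for all $f\in\mathcal F$.*

*(b) If $N\ge2$ and $\rho\le c(r+1)^{-2}(1+\sqrt2)^{4r}\sigma^2\log N$, then every estimator has $\mathbb P_f(\widehat K\ne K)>1/4$ for some $f\in\mathcal F$.*

Up to polynomial factors, each additional degree therefore multiplies the required strength by $(1+\sqrt2)^4\approx34$.

The exact localisation error is simplest in the hyperbolic distance of an interval $I$ with endpoints $s<e$:
$$z_I(t)=\log\frac{t-s}{e-t},\qquad d_I(a,b)=|z_I(a)-z_I(b)|.$$
Let $\mathcal R_1$ be the infimum of those $u$ for which some real-valued estimator has $d_{[1,n+1)}(\widehat\eta,\eta_1)\le u$ with probability at least $3/4$, for every $f\in\mathcal F$ with $K=1$.

**Theorem 4.** *Let $m=r+1$ and $x=(\sigma^2/\rho)^{1/(2r+1)}$. Suppose that, as $n\to\infty$,*
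$$r/\log\log n\to\infty,\qquad\Delta=o(n),\qquad\Delta x/r^2\to\infty,\qquad\limsup x<1.$$
*Then*
$$\mathcal R_1=\{1+o(1)\}\log\frac{1+x}{1-x}.$$
*This is attained, without knowledge of $\rho$ or $\Delta$, by the hyperbolic midpoint of the smallest and largest $t$ for which $\{t\}$ is admissible.*

For a change point in the centre of the sample, this error corresponds to $\{1+o(1)\}(n/2)(\sigma^2/\rho)^{1/(2r+1)}$ observations.

**Detection and denoising are much easier.** Take $T=\emptyset$ in (2). If there is no change, inequality (11) below with $t=4\log n$ bounds all these statistics by $\sigma^2(m+2\sqrt{mt}+2t)$, with probability at least $1-1/n$. If $\eta_k$ is a change point, one of them is $\sigma^2$ times a $\chi^2_m$ variable with noncentrality $\rho_k/\sigma^2$. By Chebyshev's inequality, a change is consistently detected once
$$\rho_k\ge C\sigma^2\big(\sqrt{m\log n}+\log n\big).$$

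When $K=1$, the error of the least squares fit is at most twice the largest projection of $\varepsilon$ onto $n$ spaces of dimension at most $3(r+1)$. Its square is thus at most $C\sigma^2(r+\log n)$ with high probability.

By contrast, Theorem 4 and monotonicity in $\rho$ give $\mathcal R_1\to\infty$ when $\log(\rho/\sigma^2)=o(r)$. Consider the range
$$r+\log n\ \ll\ \rho/\sigma^2\ \le\ e^{o(r)}.$$
There the change is detected and the signal is recovered with vanishing relative error. Yet, in the worst case, no method can tell whether the change lies in the first or the last one per cent of the sample.

**Remark 2 (Unknown smoothness).** Above the threshold of Theorem 3(a), $m$ need not be known. Compute $\widehat K$ with multiplicity $r+1$. Then find the smallest $\widehat m$ for which some set of size $\widehat K$ is admissible for every multiplicity $m'\ge\widehat m$, each with its own $\lambda$, and return such a set. On the event $\mathcal E$ of Appendix C, we have $\widehat K=K$, and the true set is admissible for all $m'\ge m$. Hence $\widehat m\le m$, and the last sentence of Theorem 1 applies with the true $m$.

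### 2.5 Piecewise analytic signals

The same obstruction occurs in a fixed nonparametric class. Let $\mathcal A$ be the real functions on $[0,1]$ that extend analytically to the disc of radius 1 about $1/2$, with modulus at most 1. Let $\sigma=1$. Suppose the mean $\theta_i$ equals $p(i/n)$ for $i<\eta$ and $q(i/n)$ for $i\ge\eta$, where $p,q\in\mathcal A$. Define its strength as $\inf_{g\in\mathcal A}\sum_i\{\theta_i-g(i/n)\}^2$.

**Proposition 5.** *Changes of strength at least $C\log n$ can be detected consistently. However, for every $\alpha\in(0,1)$ there is $c_\alpha>0$ with the following property. For large $n$, every estimator has $|\widehat\eta-\eta|\ge c_\alpha n$ with probability greater than $1/4$, for some signal of strength at least $n^\alpha$.*

## 3 Discussions

### 3.1 Comparisons with Yu et al. (2022) and Gavioli-Akilagun and Fryzlewicz (2025)

For fixed $r$, the second term of (3) gives the localisation rates of these papers, and we claim no novelty for those rates. Both papers note that the degree may be over-specified without affecting their guarantees beyond constants. Theorem 3 shows that, over the whole model, those constants must grow exponentially for every method.

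Yu et al. (2022, Section 3.1) identify as an obstacle the non-explicit constants in their bounds on the residual sum of squares of a broken polynomial. Lemmas 7 and 8 below identify the best constant for comparing two locations, in the continuous norm, as a function of one cross-ratio. For $m=1$, Theorem 1 attains their lower bound for smooth splines up to a logarithm. Theorem 2 shows that this logarithm is necessary when there are many change points.

### 3.2 Comparisons with Feder (1975), Chen (2021) and Shen et al. (2022)

Feder (1975) derived pointwise asymptotics for the join points of a fixed segmented regression. Chen (2021) showed that pointwise and minimax rates differ for broken lines. The exponents $1/3$ and $1/2$ appearing there are the cases $(r,m)=(1,2)$ and $(1,1)$ of $1/\nu$.

Shen et al. (2022) found a phase transition in the risk of estimating the whole spline. For three pieces it occurs at the same boundary as ours: $2m\le r+1$ holds exactly when no nonzero spline is supported between two knots. In their problem the transition changes a logarithmic factor, whereas here it changes the exponent. The form $4m-2$ also resembles the exponents caused by moment matching in finite mixtures (Heinrich and Kahn, 2018).

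### 3.3 What remains open

We have not determined the polynomial factor in Theorem 3, or the sharp counting threshold when $m\le r$. Spacings below $8(r+1)^4$ are not covered. Our upper bounds concern the estimators defined above, and make no claim about $\ell_0$-penalised least squares.

# Appendices

## A Summary

Appendix B bounds the angles between spline spaces with different knots. Appendix C proves the upper bounds, and Appendix D the lower bounds. Appendix E proves Proposition 5.

## B Preparatory results

For a real interval $I$, write $\|g\|_I$ for the $L^2(I)$ norm, and put $E_I(g)=\min_{P\in\mathcal P_r}\|g-P\|_I$. The Chebyshev polynomial of degree $r$ is denoted by $\mathsf T_r$.

**Lemma 6.** *Let $P\in\mathcal P_r$ and let $I$ have length $\ell$.*

*(a) For real $x$, put $\xi=1+2\operatorname{dist}(x,I)/\ell$ and $R=\xi+\sqrt{\xi^2-1}$. Then $|P(x)|^2\le(r+1)^2\ell^{-1}R^{2r}\|P\|_I^2$.*

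*(b) On the closure of $I$, $|P^{(l)}|\le\{(r+1)^2/\ell\}^{l+1/2}\|P\|_I$.*

*(c) If $I=[s,e)$ has integer endpoints and $\ell\ge L_0$, then $\frac14\|P\|_I^2\le\sum_{i\in I}P(i)^2\le4\|P\|_I^2$.*

*Proof.* Rescale to $[-1,1]$ and expand in the Legendre polynomials $\mathsf P_j$, which have squared norm $(j+\frac12)^{-1}$. They satisfy $|\mathsf P_j(x)|\le R^j$, so the Cauchy–Schwarz inequality gives (a).

They also satisfy $\|\mathsf P_j'\|^2=j(j+1)$, and $\sum_{j\le r}(j+\frac12)j(j+1)\le(r+1)^4/4$. Hence $\|P'\|_I\le(r+1)^2\ell^{-1}\|P\|_I$. Iterating this and using (a) gives (b).

For (c), the step function $P(\lfloor x\rfloor)$ differs from $P$ in $L^2(I)$ by at most $\|P'\|_I\le\|P\|_I/2$. ∎

Part (c) applies piece by piece to any piecewise polynomial with integer knots and pieces of length at least $L_0$.

For $a$ in the interior of $I$, let $W_a=\mathcal S_m(\{a\})/\mathcal P_r$, with the Hilbert norm $E_I$. Define
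$$w(\omega)=\prod_{j=0}^r\left(1+\frac{\omega^2}{(j+1/2)^2}\right)^{-1}.$$
The product formula for $\cosh$ and the inequality $m\le r+1$ give
$$\frac1{\cosh\pi\omega}\le w(\omega)\le\left(1+\frac{\omega^2}{m^2}\right)^{-m}.\tag{4}$$
Neither bound involves $r$, which is the source of the uniformity in the degree. In Lemmas 7–10 we allow complex coefficients. This does not change angles between real subspaces.

**Lemma 7.** *There is a linear isometry from the span of all the $W_a$ into $L^2(w\,\mathrm d\omega)$ that maps each $W_a$ onto $e^{\mathrm iz_I(a)\omega}\mathcal P_{m-1}$.*

Identity (5) below is Doob's transformation of the Brownian bridge when $r=0$. In general it reflects the Möbius covariance of higher derivatives (Bol, 1949). For the associated bridges and Green functions, see Lachal (2011). We give a direct proof.

*Proof.* We may take $I=(0,1)$. Let $R_b$ be the residual of $x\mapsto(b-x)_+^r$ after projection onto $\mathcal P_r$. With $A=a/(1-a)$ and $B=b/(1-b)$, we claim that
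$$\langle R_a,R_b\rangle=\{(1-a)(1-b)\}^{2r+1}\int_0^\infty(A-u)_+^r(B-u)_+^r\,\mathrm du.\tag{5}$$

Fix $b$. The left side is $\int_0^a(a-x)^rR_b(x)\,\mathrm dx$, whose $(r+1)$th derivative in $a$ is $r!R_b(a)$. It therefore equals
$$\gamma(a-b)_+^{2r+1}+\text{a polynomial in $a$ of degree at most }2r+1,\qquad\gamma=\frac{(-1)^{r+1}(r!)^2}{(2r+1)!}.$$
It vanishes to order $r+1$ at $a=0$. It does so at $a=1$ as well, because $R_b\perp\mathcal P_r$. By uniqueness of Hermite interpolation, these properties determine the function.

In the same way, the integral on the right of (5) is $\gamma(A-B)_+^{2r+1}$ plus a polynomial in $A$ of degree at most $2r+1$. It vanishes to order $r+1$ at $A=0$, and has degree at most $r$ for $A\ge B$. Since $A-B=(a-b)/\{(1-a)(1-b)\}$, the right side of (5) has all the determining properties. This proves (5).

Thus $R_a\mapsto(1-a)^{2r+1}(A-\cdot)_+^r$ extends to an isometry of closed linear spans. Both curves are $r$ times differentiable in $a$ as $L^2$-valued maps. Taking derivatives of orders $0,\dots,m-1$ shows that $W_a$ is mapped onto
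$$\operatorname{span}\{(A-\cdot)_+^l:\ r-m<l\le r\}\subset L^2(0,\infty).\tag{6}$$

Finally apply the Mellin transform $g\mapsto\int_0^\infty g(u)u^{\zeta-1}\mathrm du$, with $\zeta=\frac12+\mathrm i\omega$, which is a constant multiple of an isometry. It sends $(A-\cdot)_+^l$ to
$$\frac{l!\,A^{l+\zeta}}{\prod_{j=0}^l(\zeta+j)}=\frac{l!\,A^{l+1/2}\,e^{\mathrm iz_I(a)\omega}\prod_{j=l+1}^r(\zeta+j)}{\prod_{j=0}^r(\zeta+j)}.$$
The products in the numerator have degrees $0,\dots,m-1$. The squared modulus of the denominator is proportional to $1/w$. ∎

Define
$$\Psi_m(d)=\min_{p,q\in\mathcal P_{m-1},\ p\ne0}\frac{\|p+e^{\mathrm id\omega}q\|_w^2}{\|p\|_w^2}.$$
This is even in $d$. By Lemma 7, $\Psi_m(d_I(a,b))$ is the squared sine of the smallest angle between $W_a$ and $W_b$. Take vectors realising that angle, use $2(1-\cos\vartheta)\le2\sin^2\vartheta$ for $\vartheta\le\pi/2$, and add a suitable polynomial to one of them. This gives real $g\in\mathcal S_m(\{a\})$ and $\tilde g\in\mathcal S_m(\{b\})$ with
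$$E_I(g)^2=E_I(\tilde g)^2=4\rho,\qquad\|g-\tilde g\|_I^2\le8\rho\,\Psi_m(d_I(a,b)).\tag{7}$$

**Lemma 8.** *Write $\Psi=\Psi_{r+1}$, and let $d>0$.*

*(a) $\Psi$ is nondecreasing on $(0,\infty)$, and*
$$(r+1)^{-2}\tanh^{2r+1}(d/4)\le\Psi(d)\le16(r+1)^2\tanh^{2r+1}(d/4).$$

*(b) If $e^d\ge4(r+1)^2$, then $\Psi(d)\ge1/9$.*

*(c) Let $g\in\mathcal S_{r+1}(\{a\})$, and let $I'\subset I$ contain $a$ in its interior. Suppose each endpoint of $I'$ is an endpoint of $I$ or has $d_I$-distance at least $d$ from $a$. Then $E_I(g)^2\le2E_{I'}(g)^2/\Psi(d)$.*

*Proof.* For $m=r+1$, the space (6) consists of all polynomials in $\mathcal P_r$ cut off at $A$. Hence
$$\Psi(d)=\min_{0\ne P\in\mathcal P_r}\frac{\|P\|^2_{(e^{-d},1)}}{\|P\|^2_{(0,1)}}=\min_{0\ne P\in\mathcal P_r}\frac{\|P\|^2_{(-1,1)}}{\|P\|^2_{(-1,\xi)}},\qquad\xi=\coth(d/2).$$
Monotonicity follows. Here $R=\xi+\sqrt{\xi^2-1}=\coth(d/4)$, and $\xi-1=(R-1)^2/(2R)$. Lemma 6(a) gives
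$$\frac1{\Psi(d)}\le1+\frac{(r+1)^2(R-1)^2R^{2r-1}}4\le(r+1)^2R^{2r+1}.\tag{8}$$

For the other direction take $P=\mathsf T_r$. Then $\|P\|_{(-1,1)}^2\le2$, whereas Lemma 6(a) on $(-1,\xi)$ gives
$$\|P\|^2_{(-1,\xi)}\ge\frac{(\xi+1)\mathsf T_r(\xi)^2}{(r+1)^2}\ge\frac{R^{2r+1}}{8(r+1)^2}.$$
This proves (a). Under the condition in (b), $R-1\le2/(2r+1)$, so the middle term of (8) is at most $1+e^2<9$.

For (c), let $P$ be the best approximation to $g$ on $I'=(s',e')$, and put $g_+=(g-P)\mathbf 1\{x\ge a\}$. We have $g_+\in\mathcal S_{r+1}(\{a\})$ and $g_+\mathbf 1\{x\ge e'\}\in\mathcal S_{r+1}(\{e'\})$. Therefore
$$\Psi(d)E_I(g_+)^2\le\|g-P\|^2_{(a,e')}.$$
This is also true, trivially, if $e'$ is an endpoint of $I$. The analogous bound holds for $g_-=(g-P)\mathbf 1\{x<a\}$. Now use $E_I(g)^2\le2E_I(g_-)^2+2E_I(g_+)^2$. ∎

The next two lemmas treat general $m$. The first uses elimination by difference operators, as in Prony's method and Turán's inequalities for exponential sums. The second uses the Padé approximants of the exponential.

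**Lemma 9.** *Let $0<u\le1$, and let $B$ be a set of at most four interior points of $I$. Suppose all points of $B$ have $d_I$-distance at least $u$ from $a$, and all but at most one have distance at least $1/4$. Then for $g\in\mathcal S_m(\{a\})$ and $\tilde g\in\mathcal S_m(B)$,*
$$E_I(g)\le C^mu^{-(2m-1)}E_I(g-\tilde g).$$

*Proof.* The case $B=\emptyset$ is trivial. By Lemma 7, it suffices to bound $\|p\|_w$ in terms of $\|\varphi\|_w$, where
$$\varphi(\omega)=p(\omega)+\sum_{j=1}^{|B|}e^{\mathrm id_j\omega}q_j(\omega),\qquad p,q_j\in\mathcal P_{m-1},$$
with $|d_1|\ge u$ and $|d_j|\ge1/4$ for $j\ge2$.

*Step 1: choosing a shift.* We claim that for some $h\in[1/2,1]$, the numbers $\zeta_j=e^{\mathrm id_jh}$ satisfy
$$|1-\zeta_1|\ge cu,\qquad|1-\zeta_j|\ge c\quad(j\ge2).$$
If $|d_j|\le1$, every such $h$ gives $|1-\zeta_j|\ge|d_j|/\pi$. If $|d_j|>1$, consider the $h\in[1/2,1]$ for which $d_jh$ lies within $1/40$ of $2\pi\mathbb Z$. They have measure at most
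$$\frac1{20|d_j|}\left(\frac{|d_j|}{4\pi}+2\right)<\frac18.$$
Four such sets cannot cover $[1/2,1]$, which proves the claim.

*Step 2: eliminating the $q_j$.* Let
$$D(X)=\prod_j\left(\frac{X-\zeta_j}{1-\zeta_j}\right)^m,$$
and let $G$ be the Taylor polynomial of $1/D$ at $X=1$, of degree $m-1$. Let $S$ be the shift $S\varphi(\omega)=\varphi(\omega+h)$. The operator $(S-\zeta_j)^m$ annihilates $e^{\mathrm id_j\omega}q_j$, and $(S-1)^m$ annihilates $p$. Since $GD\equiv1$ modulo $(X-1)^m$,
$$p=G(S)D(S)\varphi.$$

The absolute values of the coefficients of $D$ sum to at most $C^mu^{-m}$. For $l<m$, the coefficient of $(X-1)^l$ in $G$ has modulus at most $\binom{4m+l-1}{l}(cu)^{-l}$. So the absolute values of the coefficients of $GD$ sum to at most $C^mu^{-(2m-1)}$. The degree of $GD$ is less than $5m$. Using the lower bound in (4),
$$\|p\|_{(-m,m)}\le C^mu^{-(2m-1)}\|\varphi\|_{(-m,6m)}\le C^me^{3\pi m}u^{-(2m-1)}\|\varphi\|_w.$$

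*Step 3: returning to the weighted norm.* Lemma 6(a), with degree $m-1$, gives
$$|p(\omega)|^2\le m4^m(1+\omega^2/m^2)^{m-1}\|p\|_{(-m,m)}^2.$$
Integrating against the upper bound in (4) yields $\|p\|_w^2\le\pi m^24^m\|p\|^2_{(-m,m)}$. ∎

**Lemma 10.** *For all $d>0$, $\Psi_m(d)\le(Cd)^\nu$.*

*Proof.* Let $b=\min\{r,2m-2\}$ and $\psi(t)=t^{\lfloor b/2\rfloor}(d-t)^{\lceil b/2\rceil}$. Integration by parts gives
$$\varphi(\omega):=\omega^{b+1}\int_0^de^{\mathrm i\omega t}\psi(t)\,\mathrm dt=\left[e^{\mathrm i\omega t}\sum_{j=0}^b(-1)^j\mathrm i^{-j-1}\psi^{(j)}(t)\,\omega^{b-j}\right]_{t=0}^{t=d}.$$
Thus $\varphi=p+e^{\mathrm id\omega}q$, where $p$ and $q$ have degree at most $\lceil b/2\rceil\le m-1$, and $|p(0)|=b!$. By (4) and Lemma 6(a) on $(-1,1)$, we have $\|p\|_w^2\ge c(b!)^2/m^2$.

If $b=r$, then $\nu=2b+1$ and $\omega^{2b+2}w(\omega)\le\{(b+1)!\}^2$. Plancherel's theorem gives
$$\|\varphi\|_w^2\le2\pi\{(b+1)!\}^2d^{2b+1}.$$

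If $b<r$, then $\nu=2b+2$, and $w$ has at least one more factor. Hence
$$\omega^{2b+2}w(\omega)\le\{(b+1)!\}^2\left(1+\frac{\omega^2}{(b+3/2)^2}\right)^{-1}.$$
The integral in the definition of $\varphi$ has modulus at most $d^{b+1}$, so
$$\|\varphi\|_w^2\le\pi(b+\tfrac32)\{(b+1)!\}^2d^{2b+2}.$$

In both cases $\Psi_m(d)\le Cm^2(b+2)^3d^\nu$. The claim follows since $m,b\le\nu$. ∎

Finally, let $I_k=[\eta_{k-1},\eta_{k+1})$. Suppose $t=\eta_k+\delta$ is an interior point with $\delta>0$, and the left and right segments have lengths $\alpha$ and $\beta$. Then
$$d_{I_k}(t,\eta_k)=\log(1+\delta/\alpha)-\log(1-\delta/\beta).\tag{9}$$
The formula for $t<\eta_k$ is symmetric. It follows that
$$d_{I_k}(t,\eta_k)\ge\log(1+|t-\eta_k|/\Delta_k),\tag{10}$$
and that shrinking the interval can only increase the distance.

## C Proofs of the upper bounds

### C.1 The high probability event

We use Theorem 2.1 of Hsu et al. (2012) in the following form. Under the noise condition of Assumption 1, every fixed orthogonal projection $\Pi$ of rank at most $m$ satisfies
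$$\mathbb P\big\{\|\Pi\varepsilon\|^2>\sigma^2(m+2\sqrt{mt}+2t)\big\}\le e^{-t}.\tag{11}$$

The left side of (2) equals $\|\Pi y\|^2$. Here $\Pi$ projects onto the orthogonal complement of $\mathcal S_m(T)$ in $\mathcal S_m(T\cup\{a\})$, both restricted to the integers in $[s,e)$. Its rank is at most $m$.

There are at most $n^8$ choices of $s$, $a$, $e$, $T\cap(s,e)$ and the multiplicity. Let $\mathcal E$ be the event that $\|\Pi\varepsilon\|^2\le\lambda$ for all of them, with the $\lambda$ belonging to each multiplicity. Taking $t=9\log n$ in (11) gives $\mathbb P(\mathcal E)\ge1-1/n$. We work on $\mathcal E$ throughout this appendix.

The true set of change points is admissible, because $\Pi f=0$ for each of its tests. In particular $\widehat K\le K$.

Now let $T$ be any admissible set. Let $I\subset I_k$ have integer endpoints, and suppose its interior contains $\eta_k$ and at most four points of $T$. On $I$, the signal $f$ agrees with a member of $\mathcal S_m(T\cup\{\eta_k\})$. Taking $a=\eta_k$ therefore gives
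$$H(f;I,T)=\|\Pi f\|^2\le(\|\Pi y\|+\|\Pi\varepsilon\|)^2\le4\lambda.\tag{12}$$

### C.2 One change point at a time

**Lemma 11.** *Let $T$ be admissible, and let $T_k=T\cap(\eta_{k-1},\eta_{k+1})$. Suppose that $\delta:=\min\{\operatorname{dist}(\eta_k,T),\Delta_k\}\ge L_0$.*

*(a) If all points of $T_k$ have $d_{I_k}$-distance at least $d>0$ from $\eta_k$, then*
$$\rho_k\le128(r+1)^2\coth^{2r+1}(d/4)\,\lambda.$$

*(b) If $|T_k|\le4$, and at most one point of $T_k$ is at distance less than $\Delta_k/3$ from $\eta_k$, then $\delta\le\delta_k$.*

*Proof.* (a) Cut $I_k$ at the points of $T_k$, and let $I$ be the piece containing $\eta_k$. It extends at least $L_0$ on each side of $\eta_k$. By Lemma 6(c) and (12), $E_I(f)^2\le16\lambda$ and $\rho_k\le4E_{I_k}(f)^2$. Apply Lemma 8(a) and (c).

(b) We first treat the second term of (3). Take $I=[\eta_k-\delta,\eta_k+\delta)$, whose interior avoids $T$. As before, $E_I(f)^2\le16\lambda$. Applying Lemma 6(b) to the two pieces of the residual gives
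$$J_{k,l}^2\le32\lambda\{(r+1)^2/\delta\}^{2l+1}\qquad\text{for every }l,$$
which is the required bound.

For the first term, put $u=\delta/(2\Delta_k)$. It suffices to prove
$$\rho_k\le(C/u)^\nu\lambda.\tag{13}$$
By (10), all points of $T_k$ have hyperbolic distance at least $u$ from $\eta_k$. All but at most one have distance at least $\log(4/3)>1/4$. If $\nu=2r+1$, then (13) follows from (a), since $\coth(u/4)\le5/u$.

Now let $\nu=4m-2$. We first remove short end pieces. If a point of $T_k$ is at distance less than $L_0$ from an endpoint of $I_k$, move that endpoint to it. There is at most one such point at each end. Call the resulting interval $I$.

A moved endpoint has $d_{I_k}$-distance at least $\log(\Delta_k/L_0)\ge\log\{4(r+1)^2\}$ from $\eta_k$. Lemma 8(b) and (c) therefore give
$$\rho_k\le4E_{I_k}(f)^2\le72E_I(f)^2.$$

The points of $T\cup\{\eta_k\}$ cut $I$ into pieces of length at least $L_0$. By (12) and Lemma 6(c), some $\tilde g\in\mathcal S_m(T)$ has $\|f-\tilde g\|_I^2\le16\lambda$. Lemma 9 gives
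$$E_I(f)^2\le16C^{2m}u^{-(4m-2)}\lambda,$$
and (13) follows. ∎

### C.3 Proof of Theorem 1

Let $T$ be admissible with $|T|\le K$. Call $k$ *matched* if some point of $T$ is at distance less than $\Delta_k/3$ from $\eta_k$. Mark one such point for each matched $k$. These neighbourhoods are disjoint, so the marked points are distinct.

If $k$ is unmatched, then $\delta\ge\Delta_k/3>\max\{L_0,\delta_k\}$ in Lemma 11. Part (b) of that lemma forces $|T_k|\ge5$. At most two points of $T_k$ are marked, namely those of $k-1$ and $k+1$. So $T_k$ contains at least three unmarked points.

Each point of $T$ lies in at most two of the sets $T_k$. If $U$ indices are unmatched, it follows that
$$K\ge|T|\ge(K-U)+\tfrac32U.$$
Hence $U=0$ and $|T|=K$.

Each $T_k$ now has at most three points. Apart from the point marked for $k$, they are at distance at least $2\Delta_k/3$ from $\eta_k$. By Lemma 11(b), the distance from $\eta_k$ to its marked point is either less than $L_0$ or at most $\delta_k$. ∎

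### C.4 Proof of Theorem 3(a)

Let $V_k$ be the set of interior points $t$ of $I_k$ with $d_{I_k}(t,\eta_k)<\log2$. By (9), $V_k$ reaches less than halfway to each neighbouring change point, so these sets are disjoint. Also by (9), $V_k$ contains all points within $L_0\le\Delta_k/4$ of $\eta_k$.

Suppose the estimated set misses some $V_k$. Then Lemma 11(a) applies with $d=\log2$. Since $\coth(\frac14\log2)=(1+\sqrt2)^2$, this contradicts the assumption on $\rho$. Thus $\widehat K\ge K$, and we already know that $\widehat K\le K$. ∎

### C.5 The upper bound in Theorem 4

Let $I=[1,n+1)$. Let $a$ and $b$ be the smallest and largest $t$ for which $\{t\}$ is admissible. Then $a\le\eta_1\le b$, so the hyperbolic midpoint has error at most $d/2$, where $d=d_I(a,b)$. If $b-a<L_0$, then $d=O(r^2/\Delta)=o(x)$, and we are done.

Otherwise, (12) provides $g_a\in\mathcal S_{r+1}(\{a\})$ and $g_b\in\mathcal S_{r+1}(\{b\})$, each within $2\sqrt\lambda$ of $f$ in Euclidean norm. We have $\lambda/\sigma^2=e^{o(r)}$, while $\rho/\sigma^2$ grows exponentially in $r$. So eventually $\rho\ge16\lambda$, and hence $H(g_a;I)\ge\rho/4$.

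The three pieces cut by $a$ and $b$ have length at least $L_0$. By Lemmas 6(c) and 7,
$$\frac\rho4\le4E_I(g_a)^2\le\frac{4\|g_a-g_b\|_I^2}{\Psi_{r+1}(d)}\le\frac{256\lambda}{\Psi_{r+1}(d)}.$$
Lemma 8(a) now gives
$$\tanh(d/4)\le\{1024(r+1)^2\lambda/\rho\}^{1/(2r+1)}=\{1+o(1)\}x.$$
Since $\limsup x<1$, we conclude that $d/2\le\{1+o(1)\}\,2\operatorname{artanh}x$, as required. ∎

## D Proofs of the lower bounds

### D.1 Embedding a local pair

A local perturbation of a smooth spline has polynomial tails, which can be very large far away. The next lemma removes them at a cost that does not depend on $r$. Put $L=2(r+1)^3\Delta$ and $I=[-L,L)$, so that $N=\lfloor n/(4L)\rfloor$.

**Lemma 12.** *Let $N\ge2$. Let $g\in\mathcal S_m(B)$ and $\tilde g\in\mathcal S_m(\tilde B)$, where $B$ and $\tilde B$ are sets of integers in $[-L/2,L/2]$. Suppose that:*

- *the points of $B\cup\tilde B$ are at least $L_0$ apart;*
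- *viewed as signals on $I$, both $g$ and $\tilde g$ have segment lengths at least $\Delta$ and strengths at least $\rho$;*
- *$\|g-\tilde g\|_I^2\le\sigma^2\log(N)/24$.*

*Let $o_j=1+(4j-2)L$ for $j=1,\dots,N$. Then there are $f_0,\dots,f_N\in\mathcal F$ with the following properties. The change points of $f_0$ in the interior of $o_j+I$ are $o_j+B$. Those of $f_j$ are obtained from those of $f_0$ by replacing $o_j+B$ with $o_j+\tilde B$. All the signals have change points at every $o_j\pm L$. Finally, every event $A$ satisfies*
$$\max\Big\{\mathbb P_{f_0}(A^c),\ \max_{j\ge1}\mathbb P_{f_j}(A)\Big\}>\frac14.$$

*Proof.* Put $h=\tilde g-g$, and let $P$ be its polynomial piece on $[L/2,L)$. Let $t_j=L+j\Delta$ for $j\in\mathbb Z$. Let $\mathsf B_j$ be the B-spline of degree $r$ supported on $[t_j,t_{j+r+1}]$. These functions are nonnegative and sum to one.

By Marsden's identity (de Boor, 2001, Chapter IX), $P=\sum_j\beta_j\mathsf B_j$ with
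$$\beta_j=\sum_{l=0}^r\frac{P^{(l)}(L)}{l!}\binom rl^{-1}\mathrm e_l(t_{j+1}-L,\dots,t_{j+r}-L),$$
where $\mathrm e_l$ is the $l$th elementary symmetric polynomial.

The spline $\sum_{j\le-1}\beta_j\mathsf B_j$ equals $P$ to the left of $L$ and vanishes from $t_r$ onwards. It has simple knots at $t_0,\dots,t_r$. Between $t_0$ and $t_r$ only the indices $-r\le j\le-1$ contribute. By Lemma 6(b) and the choice of $L$, its modulus there is at most
$$\sum_{l=0}^r\frac{(r\Delta)^l}{l!}\{(r+1)\Delta\}^{-l-1/2}\|P\|_{(L/2,L)}\le\frac{e\,\|P\|_{(L/2,L)}}{\sqrt{(r+1)\Delta}}.$$

Continue $h$ by this spline on the right, and in the same way on the left. The resulting function $\bar h$ equals $h$ on $I$ and is supported in $(-2L,2L)$. By Lemma 6(c),
$$\sum_i\bar h(i)^2\le(4+e^2)\|h\|_I^2\le\tfrac12\sigma^2\log N.$$

Let $f_0$ be the sum of truncated powers that has the jumps of $g$ at each translate $o_j+B$, together with a term $M(x-t)_+^r$ at each auxiliary point $t=o_j\pm(L+l\Delta)$, $0\le l\le r$. Set $f_j=f_0+\bar h(\cdot-o_j)$.

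On each $o_j+I$, every one of these signals is a translate of $g$ or $\tilde g$, plus a polynomial. The change points inside these intervals therefore have strength at least $\rho$. So do the auxiliary change points, once $M$ is large enough. All segments have length at least $\Delta$. Hence $f_0,\dots,f_N\in\mathcal F$.

The differences $f_j-f_0$ have disjoint supports. The $\chi^2$-divergence of $N^{-1}\sum_{j\ge1}\mathbb P_{f_j}$ from $\mathbb P_{f_0}$ is thus
$$\frac1N\left[\exp\Big\{\sigma^{-2}\sum_i\bar h(i)^2\Big\}-1\right]\le N^{-1/2}<1.$$
Their total variation distance is less than $1/2$, which gives the last claim. ∎

### D.2 Proof of Theorem 2

(a) Let $\delta=\lfloor c_1Lx\rfloor$, where $c_1\le1/2$ is a small universal constant. Then $d_I(0,\delta)\le3\delta/L\le3c_1x$. If $\Delta x$ exceeds a sufficiently large universal constant, then $\delta\ge L_0$.

Take $g$ and $\tilde g$ from (7), with $a=0$ and $b=\delta$. Their strengths are at least $\rho$, by Lemma 6(c). By Lemma 10, for small enough $c_1$,
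$$\|g-\tilde g\|_I^2\le8(3Cc_1)^\nu\sigma^2\log N\le\sigma^2\log(N)/24.$$

Apply Lemma 12. Each $f_j$ differs from $f_0$ by moving one change point through $\delta$, and that change point has $\Delta_k\le L$ in both signals. If $u<\delta/(2L)$, no output can have relative error at most $u$ for both $f_0$ and $f_j$. Taking $A$ to be the event of success for $f_0$ gives $\mathcal R\ge\delta/(2L)\ge cx$.

(b) The lower bound follows from (a). The upper bound follows from Theorem 1, because $\lambda\le29m\sigma^2\log n$ and $(29m)^{1/\nu}\le29$. ∎

### D.3 Proof of Theorem 3(b)

Define
$$v_1(x)=\kappa\mathsf T_r(2x/\Delta+1),\qquad v_2(x)=\kappa\mathsf T_r(2x/\Delta-1),\qquad\kappa=\left(\frac{\sigma^2\log N}{48\Delta}\right)^{1/2}.$$
Consider one signal with one change point and another with two:
$$g=(v_1+v_2)\mathbf 1\{x\ge0\},\qquad\tilde g=v_1\mathbf 1\{x\ge-\Delta\}+v_2\mathbf 1\{x\ge\Delta\}.$$
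Their difference $\tilde g-g$ equals $v_1$ on $[-\Delta,0)$, equals $-v_2$ on $[0,\Delta)$, and vanishes elsewhere. Hence $\|g-\tilde g\|_I^2\le2\Delta\kappa^2=\sigma^2\log(N)/24$.

Fix any of the three change points. Let $v$ be its jump polynomial and $\rho'$ its strength. Put $x_*=-\Delta$ for the change point at $\Delta$, and $x_*=\Delta$ for the other two. In each case,
$$|v(x_*)|\ge\kappa\mathsf T_r(3)\ge\tfrac12\kappa(1+\sqrt2)^{2r}.$$

Write $v=P_+-P_-$, where $P_\pm$ are the residuals of the best single polynomial on the two adjacent segments. By Lemma 6(c), each has squared $L^2$ norm at most $4\rho'$ on its own segment.

The point $x_*$ lies in the closure of one segment, which has length at least $\Delta$. It is within $2\Delta$ of the other, which has length at least $L-\Delta\ge(r+1)^3\Delta$. For the latter segment, the quantities in Lemma 6(a) satisfy
$$R^r\le\exp\{r\sqrt{2(\xi-1)}\}\le e^3.$$
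Therefore $|v(x_*)|^2\le C(r+1)^2\rho'/\Delta$, and so
$$\rho'\ge c(r+1)^{-2}(1+\sqrt2)^{4r}\sigma^2\log N\ge\rho.$$

Lemma 12 now applies. Each $f_j$ has one more change point than $f_0$. Taking $A$ to be the event that $\widehat K$ is correct for $f_0$ completes the proof. ∎

### D.4 The lower bound in Theorem 4

Let $I=[1,n+1)$, and define $d_0$ by
$$\tanh(d_0/4)=x\{512(r+1)^2\}^{-1/(2r+1)}.$$
Then $d_0=\{1+o(1)\}\,4\operatorname{artanh}x$, which is bounded. Let $a$ and $b$ be the smallest and largest integers $t$ with $|z_I(t)|\le d_0/2$.

Both $a$ and $b$ are at distance of order $n$ from the endpoints. Moreover, $b-a$ is of order $nx$, and $d_I(a,b)=d_0-O(1/n)=\{1-o(1)\}d_0$. For large $n$, the outer pieces therefore have length at least $\Delta$, and the middle piece has length at least $L_0$.

By Lemma 6(c), the signals $g$ and $\tilde g$ in (7) belong to $\mathcal F$. Together with Lemma 8(a), it also gives
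$$\sum_i\{g(i)-\tilde g(i)\}^2\le32\rho\,\Psi_{r+1}(d_0)\le\sigma^2.$$
The total variation distance between their laws is at most $(2\pi)^{-1/2}<1/2$. Hence $\mathcal R_1\ge d_I(a,b)/2$, which matches the upper bound. ∎

## E Proof of Proposition 5

Let $r=\lceil\log_2n\rceil$. By Cauchy's estimate, every member of $\mathcal A$ is within $1/n$, uniformly on $[0,1]$, of its Taylor polynomial of degree $r$ at $1/2$.

*Detection.* Fit one change point and unconstrained pieces of degree $r$ by least squares. The approximation error has Euclidean norm at most $n^{-1/2}$. As in Section 2.4, the fit is within $C\sqrt{\log n}$ of $\theta$ with probability tending to one. Declare a change if the fit is farther than this from all sampled members of $\mathcal A$. The triangle inequality proves the first claim.

*Localisation.* Fix a small $\epsilon>0$. Put $j=\lceil\epsilon r\rceil$, $\eta=\lceil n/2\rceil$ and
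$$\theta_i=\left(\frac{i-\eta}{2n}\right)^j\mathbf 1\{i\ge\eta\}.$$
Both pieces come from $\mathcal A$.

The shifted Legendre polynomial of degree $k$ has $j$th coefficient $\pm\binom kj\binom{k+j}j$. So for $P\in\mathcal P_r$ and an interval of length $\ell$, the $j$th Taylor coefficient of $P$ at an endpoint has modulus at most
$$(r+1)(2er/j)^{2j}\ell^{-j-1/2}\|P\|.$$
Apply this to the two residual pieces of the best polynomial fit to $\theta$. Their $j$th coefficients at $\eta$ differ by $(2n)^{-j}$, and both intervals have length at least $n/3$. With Lemma 6(c), this gives
$$H(\theta;[1,n+1))\ge\frac{cn}{(r+1)^2\,6^{2j}\,(2er/j)^{4j}}\ge n^{1-C\epsilon\log(1/\epsilon)-o(1)}.$$
By the Taylor approximation above, $\theta$ has strength at least $4n^\alpha$ if $\epsilon$ is small enough and $n$ is large.

Obtain $\theta'$ from $\theta$ by replacing the indicator with $\mathbf 1\{i\ge\eta+\lfloor bn\rfloor\}$, where $b=2^{-1/\epsilon}$. Then
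$$\|\theta-\theta'\|^2\le nb^{2j}\le1/n.$$
So $\theta'$ has strength at least $n^\alpha$, and the total variation distance between the two laws tends to zero. The two change points are $\lfloor bn\rfloor$ apart, so we may take $c_\alpha=b/3$. ∎
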